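\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Fact}{Fact}[section]
\newtheorem{Notation}{Notation}[section]
\newtheorem*{Convention}{Convention}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\begin{frontmatter}

\title{The decomposability index of graphs, digraphs and 2-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 2-structure is a labelling of the ordered pairs of distinct vertices of a finite set; tournaments, graphs and digraphs are examples. A module is a set of vertices that no outside vertex distinguishes, and a 2-structure is indecomposable when it has only trivial modules. Belkhechine and Ben Salha proved that the least number of arc reversals making a tournament $T$ with at least five vertices indecomposable is $\lceil \Delta(T)/2\rceil$, where $\Delta$ is the co-modular index. We remove the hypothesis that the structure is a tournament. For every 2-structure $\sigma$ with at least five vertices, the least number of pairs that must be relabelled to make $\sigma$ indecomposable is $\max(\lceil \Delta(\sigma)/2\rceil,\kappa(\sigma))$. Here $\Delta$ is a weighted co-modular index, and $\kappa$ is read off the modular decomposition tree and vanishes on tournaments. The formula holds even if the new label of each pair is prescribed in advance. In particular, it gives the edit distance from any graph or digraph to the nearest indecomposable one, in polynomial time. When $\Delta$ is even and $\Delta\geq\max(4,2\kappa)$, we also characterize all the optimal solutions. Finally, we show that the problem becomes NP-hard, already for tournaments, if some pairs may not be relabelled.
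\end{abstract}
\end{frontmatter}

\section{Introduction and presentation of results}

Fix a set of {\it labels} with an involution $a\mapsto a^{\star}$. A label $a$ is {\it symmetric} if $a^{\star}=a$. A {\it 2-structure} $\sigma$ on a finite vertex set $V$ assigns a label $\sigma(x,y)$ to each ordered pair of distinct vertices, in such a way that $\sigma(y,x)=\sigma(x,y)^{\star}$ (these are the reversible labelled 2-structures of \cite{EHR}). We write $\sigma[X]$ for the restriction of $\sigma$ to $X\subseteq V$, and $\sigma-x$ for $\sigma[V\setminus\{x\}]$. A digraph with adjacency matrix $D$ is identified with the 2-structure $(x,y)\mapsto(D(x,y),D(y,x))$, where $(i,j)^{\star}=(j,i)$. This covers graphs and tournaments, and any family of binary relations is encoded in the same way.

A subset $M$ of $V$ is a {\it module} of $\sigma$ if $\sigma(v,x)=\sigma(v,y)$ whenever $x,y\in M$ and $v\notin M$. It is {\it nontrivial} if $2\leq |M|<|V|$. The 2-structure $\sigma$ is {\it decomposable} if it has a nontrivial module, and {\it indecomposable} if it has none.

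An {\it alternative} of $\sigma$ is a 2-structure $\rho$ on $V$ such that $\rho(x,y)\neq\sigma(x,y)$ for all $x\neq y$. For a set $B$ of unordered pairs of vertices, let $\sigma_B$ be the 2-structure that agrees with $\rho$ on the pairs of $B$ and with $\sigma$ on the other pairs. We write $\sigma_e$ for $\sigma_{\{e\}}$. The {\it decomposability index} $\delta(\sigma,\rho)$ is the least size of a set $B$ for which $\sigma_B$ is indecomposable (the existence of such a set is part of Theorem~\ref{main}). A set attaining this minimum is {\it optimal}. If $\sigma$ is a graph and $\rho$ is its complement, we are counting additions and deletions of edges. If $\sigma$ is a tournament $T$ and $\rho$ is its dual, we are counting arc reversals, and we recover the index $\delta(T)$ introduced by Belkhechine \cite{Index}.

\begin{Convention}\normalfont
From now on, $\sigma$ is a 2-structure on a set $V$ with $|V|\geq5$, and $\rho$ is an alternative of $\sigma$. The complement in $V$ of a set $X$ is written $\overline X$.
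\end{Convention}

Following \cite{BB}, a {\it co-module} is a nontrivial module or the complement of one, and a {\it co-modular decomposition} is a family of pairwise disjoint co-modules. For a tournament $T$, let $\Delta(T)$ be the largest size of such a family. Our starting point is the following theorem of Belkhechine and Ben Salha.

\begin{thm}[\cite{BB}]\label{source}
If $T$ is a tournament with at least five vertices, then $\delta(T)=\lceil\Delta(T)/2\rceil$.
\end{thm}

Ben Salha \cite{BS} went on to describe the tournaments of a given order that maximize $\delta$, and Belkhechine and Ben Salha \cite{BB2} treated the reversal of a single subtournament. The parallel problem in which one adds vertices has been solved for graphs \cite{BI} and for all 2-structures \cite{BIW}. For the modification of pairs, we know of no formula beyond tournaments.

Theorem~\ref{source} does not carry over as it stands. The edgeless graph on $n$ vertices has at most $n$ disjoint co-modules, yet it needs $n-1$ edges just to become connected. Two changes are required.

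The first concerns $\Delta$. A co-module $M$ is {\it constant} if it is a nontrivial module and all the ordered pairs within $M$ have the same label. The {\it weight} of a co-module $M$ is $|M|-1$ if $M$ is constant, and $1$ otherwise. The {\it co-modular index} $\Delta(\sigma)$ is the largest total weight of a co-modular decomposition of $\sigma$. Thus $\Delta(\sigma)=0$ if $\sigma$ is indecomposable, and $\Delta(\sigma)\geq2$ otherwise.

The second is a further index. Two sets {\it overlap} if they intersect and neither contains the other. A nonempty module is {\it strong} if it overlaps no module. Under inclusion, the strong modules form the {\it decomposition tree} of $\sigma$, whose root is $V$ and whose leaves are the singletons. A {\it node} is a strong module with at least two vertices; it is partitioned by its children. A node is {\it complete} if it has at least three children and all the ordered pairs joining distinct children have the same label. In a graph $G$, the complete nodes are the strong modules $C$ such that $G[C]$ or its complement has at least three connected components. For a complete node $C$ with $c$ children, set
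\[
\kappa(C)=\begin{cases}
c & \text{if $C\neq V$ and no child of $C$ is a singleton,}\\
c-1 & \text{otherwise.}
\end{cases}
\]
Let $\kappa(\sigma)$ be the maximum of $\kappa(C)$ over the complete nodes, or $0$ if there is none. Lastly, set
\[
\mu(\sigma)=\max\left(\left\lceil\frac{\Delta(\sigma)}{2}\right\rceil,\ \kappa(\sigma)\right).
\]
Our main result is the following.

\begin{thm}\label{main}
For every 2-structure $\sigma$ with at least five vertices and every alternative $\rho$ of $\sigma$, we have $\delta(\sigma,\rho)=\mu(\sigma)$.
\end{thm}

In particular, the index does not depend on $\rho$. A tournament uses no symmetric label, so it has no constant co-module and no complete node. Theorem~\ref{source} is therefore a special case of Theorem~\ref{main}, and it is not used in our proof. The bound of five vertices cannot be lowered, since no tournament on four vertices is indecomposable. Both terms of $\mu$ are needed, and so are the weights. For the edgeless graph on $n$ vertices, we have $\Delta=n$ and $\delta=\kappa=n-1$. For the disjoint union of $c\geq3$ triangles, we have $\Delta=2c$, $\kappa=c-1$ and $\delta=c$, although at most $c$ co-modules are pairwise disjoint.

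\begin{cor}\label{graphs}
Let $G$ be a graph (resp.\ a digraph) with $n\geq5$ vertices. The least number of additions and deletions of edges (resp.\ arcs) that make $G$ indecomposable is $\mu(G)$. This number is at most $n-1$, with equality only for the complete and the edgeless graph (resp.\ digraph).
\end{cor}

\begin{proof}
Every graph (resp.\ digraph) on the vertex set of $G$ has the form $G_B$ for some alternative and some $B$. Hence at least $\mu(G)$ operations are needed. They suffice, by Theorem~\ref{main} applied to an alternative that adds or deletes one edge (resp.\ arc) on each pair. Finally, $\lceil\Delta(G)/2\rceil\leq\lceil n/2\rceil<n-1$, and $\kappa(G)\leq n-1$ with equality exactly when the root is a complete node with $n$ children.
\end{proof}

Our second result concerns the optimal sets themselves. A set $B$ of pairs {\it splits} a set $M$ if some pair of $B$ has exactly one vertex in $M$. For $\sigma_B$ to be indecomposable, $B$ must split every nontrivial module of $\sigma$. In general this is not sufficient, because relabelling can create modules. A {\it transversal} of $\sigma$ is a subset of $V$ that meets every co-module. It is {\it minimal} if no proper subset is a transversal, and {\it minimum} if it has the least possible size. This size is $\Delta(\sigma)$ (see Lemma~\ref{konig}).

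\begin{thm}\label{matching}
Let $S$ be a minimal transversal of $\sigma$ with $|S|\geq4$, and let $B$ be a partition of $S$ into pairs. Then $\sigma_B$ is indecomposable if and only if $B$ splits every nontrivial module of $\sigma$.
\end{thm}

For transitive tournaments, the reversal of disjoint arcs was studied by Belkhechine, Ben Salha and Romdhane \cite{BBR} in terms of irreducible pairings. The next corollary sharpens Theorem~\ref{source} within the class of tournaments as well.

\begin{cor}\label{optimal}
Suppose that $\Delta(\sigma)=2m\geq4$ and $\kappa(\sigma)\leq m$.
\begin{enumerate}
\item A set $B$ is optimal if and only if it partitions a minimum transversal into pairs and splits every nontrivial module of $\sigma$.
\item Suppose that $\sigma$ is a tournament, and order $V$ so that every module is an interval, which is possible by \cite{EFHM}. For every minimum transversal $\{s_1<\cdots<s_{2m}\}$, the set $\{\{s_i,s_{i+m}\}:1\leq i\leq m\}$ is optimal.
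\end{enumerate}
\end{cor}

One may ask for a version of Theorem~\ref{main} in which some pairs are forbidden, or in which the pairs have costs. The next theorem rules out an efficiently computable formula of this kind, unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}\label{complexity}
The following assertions hold.
\begin{enumerate}
\item The index $\delta(\sigma,\rho)$ and an optimal set can be computed in polynomial time.
\item Given a tournament $T$ and a set $E$ of pairs, it is NP-complete to decide whether $E$ contains an optimal set. Consequently, making a tournament indecomposable at minimum cost is NP-hard, even if each reversal costs $1$ or $2$.
\end{enumerate}
\end{thm}

As in \cite{BB}, the main theorem is proved by changing one pair at a time. The induction rests on three propositions.

\begin{prop}\label{propA}
If $\Delta(\sigma)=2$, then $\sigma_e$ is indecomposable for some pair $e$.
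\end{prop}

\begin{prop}\label{propB}
If $\Delta(\sigma)\geq3$, then $\Delta(\sigma_e)\leq\Delta(\sigma)-1$ for some pair $e$.
\end{prop}

\begin{prop}\label{propC}
If $\mu(\sigma)\leq\Delta(\sigma)-2$, then $\mu(\sigma_e)\leq\mu(\sigma)-1$ for some pair $e$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{bounds} below, $\delta(\sigma,\rho)\geq\mu(\sigma)$, and every decomposable 2-structure satisfies $1\leq\mu\leq\Delta-1$. We prove $\delta(\sigma,\rho)\leq\mu(\sigma)$ by induction on $\mu(\sigma)$. We may assume that $\sigma$ is decomposable.

There is a pair $e$ such that $\mu(\sigma_e)\leq\mu(\sigma)-1$. This follows from Proposition~\ref{propA} if $\Delta(\sigma)=2$, and from Proposition~\ref{propC} if $\mu(\sigma)\leq\Delta(\sigma)-2$. In the remaining case, $\Delta(\sigma)\geq3$ and $\mu(\sigma)=\Delta(\sigma)-1$, and the pair given by Proposition~\ref{propB} satisfies
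\[
\mu(\sigma_e)\leq\max(0,\Delta(\sigma_e)-1)\leq\Delta(\sigma)-2=\mu(\sigma)-1.
\]
Let $\rho'$ be the alternative of $\sigma_e$ that agrees with $\sigma$ on $e$ and with $\rho$ elsewhere. Relabelling a set $B$ in $\sigma_e$ according to $\rho'$ gives $\sigma_{B\triangle\{e\}}$. Hence $\delta(\sigma,\rho)\leq\delta(\sigma_e,\rho')+1\leq\mu(\sigma)$.
\end{proof}

Section~\ref{sec modules} recalls what we need about modules. Section~\ref{sec transversals} expresses $\Delta$ and $\kappa$ through transversals and gives the lower bound. Section~\ref{sec new} contains the main tool, a description of the modules created by relabelling one pair. The three propositions are proved in Section~\ref{sec proofs}, and the results on optimal sets in Section~\ref{sec optimal}.

\section{Modules and the decomposition tree}\label{sec modules}

A {\it twin} is a module with two vertices. The following properties are standard (see \cite{EHR}). We use the first three without mention.

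\begin{prop}\label{basic}
Let $M$ and $N$ be modules of a 2-structure $\pi$.
\begin{enumerate}
\item For every set $W$ of vertices, $M\cap W$ is a module of $\pi[W]$. Every module of $\pi[M]$ is a module of $\pi$.
\item $M\cap N$ is a module, and so is $M\cup N$ if $M\cap N\neq\varnothing$.
\item If $M\setminus N\neq\varnothing$, then $N\setminus M$ is a module.
\item Let $\{y,z\}$ be a twin of $\pi$ and let $L$ be a module of $\pi-y$. If $z\notin L$, then $L$ is a module of $\pi$. If $z\in L$, then $L\cup\{y\}$ is a module of $\pi$.
\end{enumerate}
\end{prop}

The next fact is immediate from the definitions.

\begin{Fact}\label{unsplit}
If $B$ does not split $M$, then $M$ is a module (resp.\ a co-module) of $\sigma_B$ if and only if it is a module (resp.\ a co-module) of $\sigma$.
\end{Fact}

Since strong modules overlap no module, a module that meets two children of a node $C$ either contains $C$ or is a union of children of $C$. The modular decomposition theorem says which unions occur.

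\begin{thm}[see {\cite[Chapter~5]{EHR}}]\label{gallai}
A node $C$ with at least three children is of exactly one of the following types.
\begin{enumerate}
\item $C$ is complete, and then every union of its children is a module.
\item $C$ is {\em linear}: its children can be ordered so that a union of children is a module if and only if these children are consecutive.
\item $C$ is {\em prime}: no union of at least two children, other than $C$, is a module.
\end{enumerate}
\end{thm}

\begin{Notation}\normalfont
The {\it parts} of a family of pairwise disjoint nonempty subsets of $V$ are its members, together with the complement of their union if it is nonempty. The parts of a node are those of the family of its children.
\end{Notation}

\begin{lem}\label{family}
Let $\mathcal G$ be a family of at least three pairwise disjoint nonempty sets such that every union of members of $\mathcal G$ is a module of $\sigma$. There is a complete node $C$ of $\sigma$ such that each part of $C$ is contained in a part of $\mathcal G$.
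\end{lem}

\begin{proof}
Let $U=\bigcup\mathcal G$, and let $C$ be the smallest strong module containing $U$. Then $U$ is a union of at least two children of $C$. If one of them met two members $M_1$ and $M_2$ of $\mathcal G$, then, being strong, it would contain the modules $U\setminus M_1$ and $U\setminus M_2$, and hence $U$. So each member of $\mathcal G$ is a union of children of $C$. Consider three members. The union of any two of them is a module, so $C$ is neither prime nor linear.
\end{proof}

\section{Minimal co-modules and transversals}\label{sec transversals}

A co-module is {\it minimal} if it contains no other co-module. For tournaments, Assertion~2 of the next lemma is in \cite{BB}.

\begin{lem}\label{minimal}
The following assertions hold.
\begin{enumerate}
\item If a minimal co-module $N$ is not a module, then $\overline N$ contains every nontrivial module. In particular, at most one minimal co-module is not a module.
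\item If two distinct minimal co-modules intersect, then both are twins.
\end{enumerate}
\end{lem}

\begin{proof}
For the first assertion, note that $\overline N$ is a nontrivial module. Suppose that a nontrivial module $U$ meets $N$. By minimality, $U\not\subseteq N$. So $U\cup\overline N$ is a module, and its complement is a proper subset of $N$. By minimality again, $N\subseteq U$. Since $U\neq V$, we have $\overline N\setminus U\neq\varnothing$. Hence $U\setminus\overline N=N$ is a module, a contradiction. If $N'$ is also a minimal co-module that is not a module, then $\overline N$ and $\overline{N'}$ contain each other, so $N=N'$.

Two distinct minimal co-modules $M$ and $N$ that intersect must overlap. By the first assertion, both are modules. Then $M\cap N$, $M\setminus N$ and $N\setminus M$ are modules, and they are singletons by minimality.
\end{proof}

The next lemma extends the K\"onig property obtained for tournaments in \cite{BB2}, from which we borrow the use of transversals.

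\begin{lem}\label{konig}
The minimum transversals of $\sigma$ have size $\Delta(\sigma)$.
\end{lem}

\begin{proof}
Any two vertices of a constant co-module $M$ form a twin, so a transversal contains at least $|M|-1$ vertices of $M$. Thus every transversal has at least $\Delta(\sigma)$ vertices.

Conversely, consider the graph on $V$ whose edges are the twins. A twin is the union of two singleton children of a node. By Theorem~\ref{gallai}, each component of this graph is a path or a clique. Delete the vertices $v$ for which $\{v\}$ is a co-module. The components of the resulting graph $\Gamma$ are again paths or cliques, and its edges are exactly the twins that are minimal co-modules.

We build a set $S$ and a family $D$ as follows.
\begin{itemize}
\item For each minimal co-module that is not a twin, put it in $D$ and put one of its vertices in $S$.
\item For each component of $\Gamma$ that is a path with $k$ vertices, put $\lfloor k/2\rfloor$ disjoint edges in $D$, and put in $S$ a set of $\lfloor k/2\rfloor$ vertices meeting all its edges.
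\item Any other component $K$ of $\Gamma$ consists of singleton children of a complete node. We have $K\neq V$, since otherwise all singletons would be co-modules. So $K$ is a constant co-module. Put it in $D$ and put $|K|-1$ of its vertices in $S$.
\end{itemize}
The set $S$ meets every minimal co-module, so it is a transversal. By Assertion~2 of Lemma~\ref{minimal}, $D$ is a co-modular decomposition, and its weight is $|S|$.
\end{proof}

\begin{Notation}\normalfont
Let $S$ be a minimal transversal of $\sigma$. For $s\in S$, the set $S\setminus\{s\}$ misses some minimal co-module. We fix one and call it $N_s$, so that $N_s\cap S=\{s\}$.
\end{Notation}

We will often use that a module containing a transversal and at least two vertices is equal to $V$.

\begin{lem}\label{parts}
Let $C$ be a complete node of $\sigma$. Every transversal meets at least $\kappa(C)+1$ parts of $C$, and every minimal transversal meets exactly $\kappa(C)+1$ of them.
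\end{lem}

\begin{proof}
Let $S$ be a transversal. If $C=V$, then each child is the complement of a nontrivial module. So $S$ meets all the parts, and there are $\kappa(C)+1$ of them. Suppose $C\neq V$. Then $S$ meets the co-module $\overline C$. The union of the children that $S$ misses is a module, so it has at most one vertex. This gives the lower bound, and gives equality when no child is a singleton.

It remains to show that if $\{u\}$ is a child and $S$ is minimal, then $S$ misses some part. Suppose not; in particular $u\in S$. A nontrivial module containing $u$ contains another child of $C$, so it meets $S\setminus\{u\}$. Hence $N_u$ is not a nontrivial module, and $\overline{N_u}$ is a module. But $\overline{N_u}$ contains $S\setminus\{u\}$ and not $u$, so it overlaps $C$, a contradiction.
\end{proof}

\begin{cor}\label{bounds}
We have $\delta(\sigma,\rho)\geq\mu(\sigma)$. If $\sigma$ is decomposable, then $1\leq\mu(\sigma)\leq\Delta(\sigma)-1$.
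\end{cor}

\begin{proof}
The second statement follows from $\Delta(\sigma)\geq2$ and Lemmas~\ref{konig} and \ref{parts}. For the first, let $\sigma_B$ be indecomposable. By Fact~\ref{unsplit}, $B$ splits every co-module of $\sigma$. So $\bigcup B$ is a transversal, and $2|B|\geq\Delta(\sigma)$.

Let $C$ be a complete node. Form the graph on the parts of $C$ in which two parts are adjacent when a pair of $B$ meets both. If $C=V$, this graph is connected, because every nonempty proper union of children is a co-module. If $C\neq V$, the union of the children outside the component of $\overline C$ is a module that $B$ does not split, so it has at most one vertex. In both cases, some component contains at least $\kappa(C)+1$ parts. Thus $|B|\geq\kappa(C)$.
\end{proof}

\section{Modules created by relabelling a pair}\label{sec new}

Throughout this section, $x$ and $y$ are distinct vertices and $\sigma'=\sigma_{\{x,y\}}$. By Fact~\ref{unsplit}, a module of $\sigma'$ that is not a module of $\sigma$ contains exactly one of $x$ and $y$.

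\begin{lem}\label{key}
Let $X$ be a module of $\sigma'$ such that $x\in X$, $y\notin X$ and $|X|\geq2$.
\begin{enumerate}
\item If $L$ is a module of $\sigma$ such that $x\in L$ and $y\notin L$, then $L\cap X=\{x\}$.
\item Let $N$ be a minimal co-module of $\sigma$ such that $y\in N$ and $x\notin N$. Then $X\cap N$ consists of one vertex $z$, and one of the following holds.
\begin{enumerate}
\item[{\rm(A)}] $N$ and $X\cup N$ are modules of $\sigma$. Moreover, $X=\{x,z\}$ or $N=\{y,z\}$.
\item[{\rm(B)}] $N$ is not a module of $\sigma$, $\overline N\setminus\{x\}$ is a module of $\sigma$, and $X=\{x,z\}$.
\end{enumerate}
In particular, if $|X|\geq3$, then $N=\{y,z\}$ is a twin of $\sigma$ and $X\cup\{y\}$ is a module of $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X$ is a module of $\sigma'$,
\begin{equation}\label{eq key}
\sigma(y,u)=\sigma'(y,x)\neq\sigma(y,x)\quad\text{for every } u\in X\setminus\{x\}.
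\end{equation}
This gives the first assertion. It also shows that
\begin{equation}\label{eq lift}
\text{every module of $\sigma-y$ contained in $X\setminus\{x\}$ is a module of $\sigma$.}
\end{equation}
Note that $X$ is a module of $\sigma'-y=\sigma-y$.

First suppose that $N$ is a nontrivial module of $\sigma$. If there were $u\in X\setminus(N\cup\{x\})$ and $v\in N\setminus(X\cup\{y\})$, we would have
$\sigma(y,u)=\sigma(v,u)=\sigma(v,x)=\sigma(y,x)$, against (\ref{eq key}). Thus $X\setminus\{x\}\subseteq N$ or $N\setminus\{y\}\subseteq X$. In both cases $X\cap N\neq\varnothing$. By (\ref{eq lift}), $X\cap N$ is a module of $\sigma$. As it is a proper subset of $N$, it is a singleton $\{z\}$. Hence $X=\{x,z\}$ or $N=\{y,z\}$. Lastly, $\sigma(v,u)=\sigma(v,z)$ for all $u\in X\cup N$ and $v\notin X\cup N$. So (A) holds.

Now suppose that $N$ is not a nontrivial module of $\sigma$, so that $\overline N$ is one. By the first assertion, $X\cap\overline N=\{x\}$. Hence $N$ contains $y$ and the nonempty set $X\setminus\{x\}$. So $|N|\geq2$, and $N$ is not a module. The modules $X$ and $\overline N$ of $\sigma-y$ overlap, so $X\setminus\{x\}$ and $\overline N\setminus\{x\}$ are modules of $\sigma-y$. Both are modules of $\sigma$: the former by (\ref{eq lift}), the latter because $y$ lies outside the module $\overline N$. By minimality of $N$, the set $X\setminus\{x\}$ is a singleton. So (B) holds.
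\end{proof}

\begin{lem}\label{types}
Let $S$ be a minimal transversal of $\sigma$ such that $|S|\geq3$ and $x,y\in S$. Let $Z$ be a co-module of $\sigma'$ such that $Z\cap S=\{x\}$. If $Z$ is not a nontrivial module of $\sigma'$, then $Z=\{x\}$, $N_x$ is a twin of $\sigma$, and $N_y$ is not a nontrivial module of $\sigma$.
\end{lem}

\begin{proof}
The set $\overline Z$ is a nontrivial module of $\sigma'$ containing $y$ and not $x$. We apply Lemma~\ref{key} to it, with $x$ and $y$ interchanged. Since $\overline Z$ contains $S\setminus\{x\}$ and meets $N_x$, it has at least three vertices. So $N_x$ is a twin and $\overline Z\cup\{x\}$ is a module of $\sigma$. This module contains $S$, so it is $V$, that is, $Z=\{x\}$. As $N_y\subseteq\overline Z$, Assertion~1 of Lemma~\ref{key} shows that $N_y$ is not a nontrivial module of $\sigma$.
\end{proof}

Given a transversal $S$, we say that a pair $e\subseteq S$ is {\it free} if no module $M$ of $\sigma$ satisfies $M\cap S=e$ or $M\cap S=S\setminus e$.

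\begin{cor}\label{free}
Let $S$ be a minimal transversal of $\sigma$ with $|S|\geq4$. If $\{x,y\}$ is a free pair of $S$, then $S\setminus\{x,y\}$ is a transversal of $\sigma'$.
\end{cor}

\begin{proof}
Suppose that a co-module $Z$ of $\sigma'$ misses $S\setminus\{x,y\}$. If $Z$ contains neither or both of $x$ and $y$, then it is a co-module of $\sigma$. This is impossible, since $S$ is a transversal and $\{x,y\}$ is free. So we may assume $Z\cap S=\{x\}$.

If $Z$ is a nontrivial module of $\sigma'$, then by Lemma~\ref{key}, $Z\cup N_y$ or $\overline{N_y}\setminus\{x\}$ is a module of $\sigma$. Otherwise, by Lemma~\ref{types}, $\overline{N_y}$ is a module of $\sigma$ and $V\setminus\{x\}$ is a module of $\sigma'$. Then $\sigma(x,v)$ is the same for all $v\notin\{x,y\}$, so $\overline{N_y}\setminus\{x\}$ is a module of $\sigma$. But $Z\cup N_y$ meets $S$ in $\{x,y\}$, and $\overline{N_y}\setminus\{x\}$ meets $S$ in $S\setminus\{x,y\}$. This contradicts the freeness of $\{x,y\}$.
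\end{proof}

\section{Proofs of Propositions \ref{propA}, \ref{propB} and \ref{propC}}\label{sec proofs}

\subsection{Proof of Proposition \ref{propA}}

We first treat the one-vertex extensions of indecomposable 2-structures. For tournaments, the following lemma is due to Belkhechine \cite{Index}.

\begin{lem}\label{extension}
If $\sigma$ is decomposable and $\sigma-x$ is indecomposable, then $\sigma_{\{x,y\}}$ is indecomposable for some $y\neq x$.
\end{lem}

\begin{proof}
Set $H=V\setminus\{x\}$, so that $|H|\geq4$. Suppose that $\sigma_{\{x,y\}}$ is decomposable for every $y\in H$. Since $\sigma[H]$ is indecomposable, a nontrivial module of $\sigma$ or of $\sigma_{\{x,y\}}$ is either $H$ or a twin containing $x$.

First suppose that $H$ is a module of $\sigma$, say $\sigma(x,v)=a$ for all $v\in H$. For $y\in H$, the set $H$ is not a module of $\sigma_{\{x,y\}}$, so $\sigma_{\{x,y\}}$ has a twin $\{x,f(y)\}$. We have $f(y)\neq y$, since otherwise $H\setminus\{y\}$ would be a module of $\sigma[H]$. Thus $y$ is the only vertex $v\in H\setminus\{f(y)\}$ such that $\sigma(f(y),v)\neq a$. It follows that $f$ is a permutation of $H$. So for each $u\in H$, exactly one $v\in H\setminus\{u\}$ satisfies $\sigma(u,v)\neq a$. As $\binom{|H|}{2}>|H|$, some pair has the label $a$ in both directions, and $a$ is symmetric. Hence $\sigma(y,f(y))\neq a$ as well, and $\{y,f(y)\}$ is a twin of $\sigma[H]$, a contradiction.

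Now suppose that $\sigma$ has a twin $\{x,u\}$. Set $a=\sigma(x,u)$ and $H'=H\setminus\{u\}$. Call $y\in H'$ {\it exceptional} if $H$ is a module of $\sigma_{\{x,y\}}$. If $y\in H'$ is not exceptional, then $\sigma_{\{x,y\}}$ has a twin $\{x,f(y)\}$. We have $f(y)\neq u$, because $\rho(x,y)\neq\sigma(x,y)=\sigma(u,y)$. We have $f(y)\neq y$, because otherwise $\{x,y\}$ would be a twin of $\sigma$, and $\{u,y\}$ a twin of $\sigma[H]$. Therefore
\begin{equation}\label{eq f1}
\sigma(f(y),u)=a,
\end{equation}
and
\begin{equation}\label{eq f2}
\text{$y$ is the only $v\in H'\setminus\{f(y)\}$ such that $\sigma(f(y),v)\neq\sigma(u,v)$.}
\end{equation}
By (\ref{eq f2}), $f$ is injective. If no vertex is exceptional, then $f$ permutes $H'$, and (\ref{eq f1}) makes $H'$ a module of $\sigma[H]$, a contradiction.

So let $y_0$ be exceptional, and set $H''=H'\setminus\{y_0\}$. Then $\sigma(u,v)=\sigma(x,v)=a$ for $v\in H''$, while $\sigma(u,y_0)=\sigma(x,y_0)\neq a$. In particular, no other vertex is exceptional. Since $|H''|\geq2$, some $y\in H''$ has $f(y)\in H''$, and then (\ref{eq f1}) shows that $a$ is symmetric. Hence $\sigma(y_0,u)\neq a$, so $y_0$ is not a value of $f$, and $f$ permutes $H''$. By (\ref{eq f2}), $\sigma(v,y_0)=\sigma(u,y_0)$ for all $v\in H''$. Thus $H\setminus\{y_0\}$ is a module of $\sigma[H]$, a contradiction.
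\end{proof}

\begin{proof}[Proof of Proposition~\ref{propA}]
Let $S=\{x,y\}$ be a minimum transversal. We may assume that $\sigma_{\{x,y\}}$ has a nontrivial module $X$. By Lemma~\ref{extension}, it suffices to find a vertex $v$ such that $\sigma-v$ is indecomposable. Such a vertex exists if
\begin{equation}\label{eq twin}
\text{some minimal co-module of $\sigma$ is not a module and has size $|V|-2$.}
\end{equation}
Indeed, its complement $\{u,v\}$ is then the only nontrivial module of $\sigma$ by Lemma~\ref{minimal}, and $\sigma-v$ is indecomposable by Assertion~4 of Proposition~\ref{basic}.

The set $X$ contains exactly one of $x$ and $y$, since otherwise $X$ or $\overline X$ would be a co-module of $\sigma$ missing $S$. Say $x\in X$, and apply Lemma~\ref{key} with $N=N_y$. In case (B), the module $\overline{N_y}\setminus\{x\}$ misses $S$. So it is a singleton, and (\ref{eq twin}) holds.

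In case (A), the module $X\cup N_y$ contains $S$, so it is $V$. If $X=\{x,z\}$, then $N_y=V\setminus\{x\}$. Since $N_y$ is a module and a minimal co-module, $\sigma-x$ is indecomposable. If $N_y=\{y,z\}$, then $X=V\setminus\{y\}$. By Assertion~1 of Lemma~\ref{key}, $N_x$ is not a nontrivial module, so $\overline{N_x}$ is one. By (\ref{eq lift}), $\overline{N_x}\setminus\{y\}$ is a module of $\sigma$. It misses $S$, so it is a singleton. Thus $|N_x|=|V|-2$, and (\ref{eq twin}) holds again.
\end{proof}

\subsection{Proof of Proposition \ref{propB}}

\begin{proof}
Let $S$ be a minimum transversal. There are distinct $x,y,w\in S$ such that
\begin{equation}\label{eq choice}
\sigma(x,w)\neq\sigma(y,w)\quad\text{or}\quad\sigma(x,y)=\sigma(y,x).
\end{equation}
Indeed, if the first condition fails for every ordering of three vertices $x,y,w$, then $\sigma(x,y)=\sigma(x,w)=\sigma(y,w)=\sigma(y,x)$.

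Set $\sigma'=\sigma_{\{x,y\}}$. By Lemma~\ref{konig}, it suffices to show that $S\setminus\{x\}$ or $S\setminus\{y\}$ is a transversal of $\sigma'$. Suppose not. By Fact~\ref{unsplit}, $S$ is a transversal of $\sigma'$. So $\sigma'$ has co-modules $X$ and $Y$ such that $X\cap S=\{x\}$ and $Y\cap S=\{y\}$. If neither were a nontrivial module of $\sigma'$, Lemma~\ref{types} would say both that $N_x$ is a twin and that it is not a nontrivial module. Up to symmetry, two cases remain.

First suppose that $X$ is a nontrivial module of $\sigma'$ and that $Y$ is not. By Lemma~\ref{types}, $V\setminus\{y\}$ is a module of $\sigma'$, $\overline{N_x}$ is a module of $\sigma$, and $N_y$ is a twin $\{y,z\}$ of $\sigma$. By Lemma~\ref{key}, $z\in X$. Using in turn the modules $\overline{N_x}$, $X$, $N_y$ and $V\setminus\{y\}$, we obtain
\[
\sigma(x,y)=\sigma(x,w)=\sigma(z,w)=\sigma(y,w)=\sigma'(y,x)\neq\sigma(y,x).
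\]
This contradicts (\ref{eq choice}).

Second suppose that both $X$ and $Y$ are nontrivial modules of $\sigma'$. By Lemma~\ref{key}, $X\cap N_y=\{z\}$ and $Y\cap N_x=\{z'\}$ for some $z,z'\notin S$. By Lemma~\ref{minimal} and by symmetry, we may assume that $N_x$ is a module of $\sigma$. Then $Y\cup N_x$ is a module of $\sigma$ by Lemma~\ref{key}. It contains $x$ and $y$ but not $w$, so $\sigma(x,w)=\sigma(y,w)$. Since this nontrivial module meets $N_y$, Lemma~\ref{minimal} shows that $N_y$ is a module too. By Assertion~1 of Lemma~\ref{key}, $X\cap N_x=\{x\}$, so $z\notin N_x$ and $z'\notin X$. Using in turn the modules $N_y$, $N_x$, $X$ and $Y$, we obtain
\[
\sigma(x,y)=\sigma(x,z)=\sigma(z',z)=\sigma(z',x)=\sigma'(y,x)\neq\sigma(y,x).
\]
This again contradicts (\ref{eq choice}).
\end{proof}

\subsection{Proof of Proposition \ref{propC}}

We will join two leaves of a tree across its nodes of large degree. This idea comes from biconnectivity augmentation, where the optimum is also the maximum of a leaf term and a degree term (see Eswaran and Tarjan \cite{ET}).

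\begin{lem}\label{selection}
Suppose that $m=\mu(\sigma)\leq\Delta(\sigma)-2$, and let $S$ be a minimum transversal. Then $|S|\geq4$, and $S$ has a free pair $\{x,y\}$ such that
\begin{equation}\label{eq big}
\text{if $S$ meets more than $m$ parts of a node, then $x$ and $y$ lie in distinct parts of it.}
\end{equation}
\end{lem}

\begin{proof}
Set $t=|S|=\Delta(\sigma)$. From $t/2\leq m\leq t-2$ we get $t\geq4$ and $m\geq2$. View the decomposition tree as an undirected tree, and let $\mathcal T$ be its smallest subtree containing the leaves $\{s\}$, $s\in S$. A node $C$ belongs to $\mathcal T$ exactly when $S$ meets at least two of its parts, and its degree $d(C)$ in $\mathcal T$ is then the number of parts that $S$ meets. Call $C$ {\it branching} if $d(C)\geq3$. Since $\mathcal T$ has $t$ leaves,
\[
\sum_{C\text{ branching}}(d(C)-2)=t-2\leq2(m-1).
\]
So there is a branching node, and at most two nodes have degree greater than $m$.

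First suppose that there are at least two branching nodes. Choose two of them, including all the nodes of degree greater than $m$. Extend the path between them to a path of $\mathcal T$ between two leaves $\{x\}$ and $\{y\}$. Then (\ref{eq big}) holds. Take an edge on the path between the two chosen nodes, and let $D$ be its end that is a child of the other. The strong module $D$ contains exactly one of $x$ and $y$, and both $S\cap D$ and $S\setminus D$ have at least two elements. A set that meets $S$ in $\{x,y\}$ or in $S\setminus\{x,y\}$ therefore overlaps $D$, and is not a module. So $\{x,y\}$ is free.

Now suppose that there is a single branching node $C$. Then $d(C)=t$, so the elements of $S$ lie in distinct parts of $C$, and every pair of $S$ satisfies (\ref{eq big}). The node $C$ has at least $t-1\geq3$ children. It is not complete, since Lemma~\ref{parts} would give $\kappa(C)=t-1>m$. Order its children as in Theorem~\ref{gallai} if $C$ is linear, and arbitrarily if $C$ is prime. List the elements of $S$ accordingly as $s_1,\ldots,s_t$, the element outside $C$, if any, coming last. A module containing $s_1$ and $s_3$ contains $s_2$. A module containing $s_2$ and $s_4$ contains $s_3$; if $s_4\notin C$, this is because $C$ is strong. So $\{s_1,s_3\}$ is free.
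\end{proof}

\begin{proof}[Proof of Proposition~\ref{propC}]
Take $m$, $S$, $x$ and $y$ as in Lemma~\ref{selection}. Set $\sigma'=\sigma_{\{x,y\}}$ and $R=S\setminus\{x,y\}$. By Corollary~\ref{free}, $R$ is a transversal of $\sigma'$. Hence $\Delta(\sigma')\leq|R|\leq2m-2$, and it remains to prove that $\kappa(\sigma')\leq m-1$.

Suppose that $\sigma'$ has a complete node $C'$ with $\kappa(C')\geq m$, and let $\mathcal F$ be the family of its children. By Lemma~\ref{parts}, $R$ meets at least $m+1$ parts of $\mathcal F$. In particular $m+1\leq2m-2$, so $m\geq3$. We construct a family $\mathcal G$ of pairwise disjoint nonempty sets such that
\begin{enumerate}
\item[(G1)] every union of members of $\mathcal G$ is a module of $\sigma$;
\item[(G2)] $R$ meets at least $m+1$ parts of $\mathcal G$;
\item[(G3)] $x$ and $y$ lie in the same part of $\mathcal G$.
\end{enumerate}
If $x$ and $y$ lie in the same part of $\mathcal F$, then $\mathcal G=\mathcal F$ is suitable by Fact~\ref{unsplit}. Otherwise, by symmetry, we may assume that some $M\in\mathcal F$ contains $x$ and not $y$.

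Let $\mathcal F_0$ consist of the members of $\mathcal F\setminus\{M\}$ that do not contain $y$. We have $\mathcal F_0\neq\varnothing$. If $M=\{x\}$, then $|\mathcal F|=\kappa(C')+1\geq4$, so $|\mathcal F_0|\geq2$. In all cases, $M\cup\bigcup\mathcal F_0$ is a module of $\sigma'$ with at least three vertices that contains $x$ and not $y$. By Lemma~\ref{key}, $N_y$ is a twin $\{y,z\}$ of $\sigma$, and $z$ belongs to every nontrivial module of $\sigma'$ that contains $x$ and not $y$. If $M=\{x\}$, then two distinct members $M_1,M_2$ of $\mathcal F_0$ would give $z\in(M\cup M_1)\cap(M\cup M_2)=\{x\}$, whereas $x\notin N_y$. Thus $|M|\geq2$, and $z\in M$.

Let $\mathcal G$ be obtained from $\mathcal F$ by moving $y$ from its part into $M$, and discarding the empty set if it appears. Then (G2) and (G3) hold. A union of members of $\mathcal G$ restricts to a module of $\sigma'-y=\sigma-y$, and it contains $y$ exactly when it contains $z$. So (G1) follows from Assertion~4 of Proposition~\ref{basic}.

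By (G2), $|\mathcal G|\geq m\geq3$. Lemma~\ref{family} gives a complete node $C$ of $\sigma$ whose parts refine those of $\mathcal G$. By (G2) and (\ref{eq big}), $x$ and $y$ lie in distinct parts of $C$. Together with (G2) and (G3), this shows that $S$ meets at least $m+2$ parts of $C$. By Lemma~\ref{parts}, $\kappa(C)\geq m+1>\mu(\sigma)$, a contradiction.
\end{proof}

\section{Proofs of the results on optimal sets}\label{sec optimal}

\subsection{Proofs of Theorem \ref{matching} and Corollary \ref{optimal}}

\begin{proof}[Proof of Theorem~\ref{matching}]
The condition is necessary by Fact~\ref{unsplit}. Conversely, suppose that $B$ splits every nontrivial module of $\sigma$. For $e\in B$, a set that meets $S$ in $e$ or in $S\setminus e$ is not split by $B$, has at least two vertices, and differs from $V$. Hence
\begin{equation}\label{eq allfree}
\text{every pair of $B$ is free.}
\end{equation}
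Suppose for a contradiction that $\sigma_B$ has a nontrivial module $X$. By Fact~\ref{unsplit} and our hypothesis, $B$ splits $X$. Let $e_i=\{x_i,y_i\}$, $1\leq i\leq p$, be the pairs of $B$ with $x_i\in X$ and $y_i\notin X$. Set $\pi_i=\sigma_{B\setminus\{e_i\}}$. No pair of $B\setminus\{e_i\}$ meets $N_{y_i}$, so $N_{y_i}$ is a minimal co-module of $\pi_i$ by Fact~\ref{unsplit}. Since $\pi_i$ and $\sigma_B$ differ exactly on $e_i$, Lemma~\ref{key} applies to them. It gives $X\cap N_{y_i}=\{z_i\}$, where $z_i\notin S$.

First suppose $|X|=2$, so that $X=\{x_1,z_1\}$. By Lemma~\ref{key}, $X\cup N_{y_1}$ or $\overline{N_{y_1}}\setminus\{x_1\}$ is a module of $\pi_1$. This module meets $S$ in $e_1$ or in $S\setminus e_1$. So $B$ does not split it, and it is a module of $\sigma$. This contradicts (\ref{eq allfree}).

Now suppose $|X|\geq3$. Then each $N_{y_i}=\{y_i,z_i\}$ is a twin of $\pi_i$, and hence of $\sigma$. The set $U=X\cup\{y_1,\ldots,y_p\}$ is not split by $B$. For $v\notin U$, the label $\sigma(v,u)=\sigma_B(v,u)$ is the same for all $u\in X$, and $\sigma(v,y_i)=\sigma(v,z_i)$. So $U$ is a module of $\sigma$, and thus $U=V$.

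Set $a=\sigma_B(y_1,x_1)$. We have $\sigma(y_1,u)=a$ for $u\in X\setminus\{x_1\}$, and $\sigma(y_1,y_i)=\sigma(y_1,z_i)=a$ for $i\geq2$. Therefore
\[
\sigma(y_1,v)=a\neq\sigma(y_1,x_1)\quad\text{for every } v\notin e_1.
\]
It follows that $N_{x_1}$ is not a nontrivial module of $\sigma$, so $\overline{N_{x_1}}$ is a module of $\sigma$. By the same equality, so is $\overline{N_{x_1}}\setminus\{y_1\}$. The latter meets $S$ in $S\setminus e_1$, which contradicts (\ref{eq allfree}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{optimal}]
By Theorem~\ref{main}, an optimal set $B$ has $m$ pairs. Since $\bigcup B$ is a transversal, it has at least $2m$ vertices by Lemma~\ref{konig}. So $B$ partitions a minimum transversal into pairs, and the first assertion follows from Theorem~\ref{matching}.

For the second, suppose that the given pairs do not split some nontrivial module $M$. Since $M$ meets the transversal, it contains $s_i$ and $s_{i+m}$ for some $i$. Being an interval, it contains $s_i,\ldots,s_{i+m}$, so it meets all the pairs. Hence $M$ contains the whole transversal, which is impossible since $\overline M$ is a co-module.
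\end{proof}

\subsection{Proof of Theorem \ref{complexity}}

\begin{proof}
The decomposition tree, and hence $\kappa(\sigma)$, can be computed in polynomial time \cite{EGMS}. Let $N$ be a minimal co-module. If $N$ is not a module, then $\overline N$ is strong by Lemma~\ref{minimal}. If $N$ is a module that overlaps a module $U$, then $N\cap U$ and $N\setminus U$ are singletons by minimality, so $N$ is a twin. The minimal co-modules are thus found among the twins, the strong modules and the complements of strong modules. They can be listed in polynomial time, and the proof of Lemma~\ref{konig} then yields $\Delta(\sigma)$. To find an optimal set, follow the induction in the proof of Theorem~\ref{main}, testing all the pairs at each step to find one that decreases $\mu$. This proves the first assertion.

The problem in the second assertion is in NP by the first. For hardness, we adapt the reduction that Frederickson and Ja'Ja' \cite{FJ} used for tree augmentation. An instance of the NP-complete problem {\sc 3-Dimensional Matching} \cite{Karp} consists of disjoint sets $W,X,Y$ of size $q\geq1$ and a set $Q\subseteq W\times X\times Y$. It asks whether $q$ triples of $Q$ cover $W\cup X\cup Y$. We may assume that every element lies in some triple.

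Let $I=X\cup Y\cup\{t^-,t^+:t\in Q\}$. Take disjoint 3-cycles $K_i$, $i\in I$, and a vertex $v_i$ in each $K_i$. Indecomposable tournaments of any order at least five can be built in polynomial time by the first assertion. For $w\in W$, obtain $T_w$ by substituting the cycles $K_{t^-}$ and $K_{t^+}$, for all the triples $t$ containing $w$, for distinct vertices of such a tournament. Obtain $T$ by substituting the $T_w$, $w\in W$, and the $K_i$, $i\in X\cup Y$, for distinct vertices of another one.

The nontrivial modules of $T$ are exactly the vertex sets of the $K_i$ and of the $T_w$. So $S=\{v_i:i\in I\}$ is a minimum transversal, and its size $2q+2|Q|$ is even and at least $4$. Let $E$ consist, for each $t=(w,x,y)\in Q$, of the three pairs
\[
\{v_{t^-},v_{t^+}\},\qquad\{v_{t^-},v_x\},\qquad\{v_{t^+},v_y\}.
\]
By Corollary~\ref{optimal}, a set $B\subseteq E$ is optimal if and only if it partitions $S$ and splits the vertex set of every $T_w$.

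A partition $B\subseteq E$ of $S$ contains, for each triple $t$, either the first of the three pairs or the other two. Call $t$ {\it chosen} in the latter case. In this way, the partitions of $S$ contained in $E$ correspond to the sets of $q$ triples that cover $X\cup Y$. Moreover, $B$ splits the vertex set of $T_w$ exactly when $w$ lies in a chosen triple. So $E$ contains an optimal set if and only if the instance has a solution. For the statement on costs, give cost $1$ to the pairs of $E$ and cost $2$ to the others.
\end{proof}

\end{document}
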